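# A commutator proof of the Calixto–Futorny simplicity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calixto and Futorny proved that, at nonzero level, induction from a non-standard parabolic subalgebra of an affine Lie superalgebra preserves the simplicity of subquotients of Verma modules. We give a short proof that uses only the PBW theorem. One Heisenberg generator is made to act on the inducing module alone. Its commutators with the nilradical are, to leading order, all the partial derivatives in the PBW variables, and this rules out singular vectors outside the inducing module. The proof makes no distinction between isotropic and non-isotropic roots, and it determines all submodules.

## 1. Introduction

### 1.1. The theorem

We work over $\mathbb C$. Let $\mathfrak g$ be a finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form $(\cdot|\cdot)$. Write $L\mathfrak a=\mathfrak a\otimes\mathbb C[t,t^{-1}]$ and $a(m)=a\otimes t^m$. The affinization $\mathcal G=L\mathfrak g\oplus\mathbb CK\oplus\mathbb Cd$ has $K$ central and

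$$[a(m),b(l)]=[a,b](m+l)+m\,\delta_{m,-l}\,(a|b)K,\qquad [d,a(m)]=-m\,a(m).$$

Fix an even element $z\in\mathfrak g$ such that $\operatorname{ad}z$ is diagonalizable with integer eigenvalues. Let

$$\mathfrak g=\mathfrak u^-\oplus\mathfrak m\oplus\mathfrak u^+$$

be the decomposition according to negative, zero and positive eigenvalues. By invariance, $\mathfrak u^\pm$ is orthogonal to $\mathfrak m\oplus\mathfrak u^\pm$. Hence the form pairs $\mathfrak u^+$ and $\mathfrak u^-$ nondegenerately. Put

$$\mathcal U^\pm=L\mathfrak u^\pm,\qquad \mathcal M=L\mathfrak m\oplus\mathbb CK\oplus\mathbb Cd,\qquad \mathcal P=\mathcal M\oplus\mathcal U^+ .$$

Given an $\mathcal M$-module $N$, let $\mathcal U^+$ act on it by zero and set

$$M_{\mathcal P}(N)=U(\mathcal G)\otimes_{U(\mathcal P)}N=U(\mathcal U^-)\otimes N .$$

We identify $N$ with $1\otimes N$. A vector is *singular* if it is killed by $\mathcal U^+$. Modules may be taken $\mathbb Z_2$-graded or ungraded; the proofs are the same.

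In [CF], $\mathfrak g$ is one of $\mathfrak{gl}(r|s)$, $\mathfrak{sl}(r|s)$ with $r\ne s$, $\mathfrak{osp}(r|2s)$, $D(2,1;\alpha)$, $G(3)$, $F(4)$. One fixes a Cartan subalgebra $\mathfrak h$, a base $\Sigma\subset\mathfrak h^*$ and a subset $X\subsetneq\Sigma$. Since $\Sigma$ is linearly independent, there is $z\in\mathfrak h$ with

$$\alpha(z)=0\quad(\alpha\in X),\qquad \alpha(z)=1\quad(\alpha\in\Sigma\setminus X).$$

For this $z$, the subalgebras $\mathcal U^\pm$, $\mathcal M$, $\mathcal P$ are those attached to $X$ in [CF].

Let $\mathcal H=\mathfrak h\oplus\mathbb CK\oplus\mathbb Cd$ and $\mathcal M^+=\mathfrak m^+\oplus(\mathfrak m\otimes t\mathbb C[t])$, where $\mathfrak m^+$ is the sum of the positive root spaces of $\mathfrak m$. For $\lambda\in\mathcal H^*$, the Verma module $M_{\mathcal M}(\lambda)$ is the $\mathcal M$-module induced from the one-dimensional $(\mathcal H\oplus\mathcal M^+)$-module $\mathbb C1_\lambda$ of weight $\lambda$.

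**Theorem A.** *Suppose $\lambda(K)\neq0$, and let $N$ be a subquotient of $M_{\mathcal M}(\lambda)$. Then $M_{\mathcal P}(N)$ is a simple $\mathcal G$-module if and only if $N$ is a simple $\mathcal M$-module.*

This is the main theorem of Calixto and Futorny. They state it when no connected component of $X$ is a single isotropic root [CF, Theorem 6.9], and separately when $X$ is a single isotropic root [CF, Theorem 7.1]. We prove it for every $X$.

### 1.2. Previous results and proofs

For affine Lie algebras, the criterion goes back to Futorny–Saifi [FS], Futorny [F] and Cox [C]. The proof in [CF, §6.1] adapts Cox's argument and uses:

- an orthogonal splitting of the Heisenberg subalgebra, and freeness of $N$ over one part of it;
- a lemma on roots, checked type by type;
- a total order on PBW monomials, a commutation formula with five sums, and a linear independence lemma;
- an induction following [C, Proposition 4.5].

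Later work enlarged the class of inducing modules. For affine Lie algebras, see Futorny–Kashuba [FK1, FK2], Bekkert–Benkart–Futorny–Kashuba [BBFK], Guerrini et al. [GKMOS] for weight tensor modules, and Cardoso–Futorny [CaF] for Whittaker modules. The last two papers argue by induction on the height of a vector, with the inductive step modelled on [BBFK, Lemma 5.3].

For superalgebras, Bezerra–Calixto–Futorny–Kashuba [BCFK, §3] treat $X=\emptyset$ with diagonal Heisenberg modules. Their argument is shorter than that of [CF]. It also uses induction on height, and it tracks an extremal monomial in a specially chosen order.

### 1.3. What is new

The main contribution is the proof in Section 2. It uses no root combinatorics, no order on monomials, no splitting of the Heisenberg subalgebra and no structure theory of $N$. It gives the following statement for any pair $(\mathfrak g,z)$ as at the start of §1.1.

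**Theorem B.** *Let $N$ be an $\mathcal M$-module on which $K$ acts by a scalar $k\ne0$. Assume that each vector of $N$ is killed by $z(n)$ for all sufficiently large $n$. Then:*

**(a)** *Every singular vector of $M_{\mathcal P}(N)$ lies in $N$.*

**(b)** *Every submodule $W\subseteq M_{\mathcal P}(N)$ equals $M_{\mathcal P}(W\cap N)$. Thus $N'\mapsto M_{\mathcal P}(N')$ is a bijection from the submodules of $N$ to those of $M_{\mathcal P}(N)$.*

Here $N$ need not be simple or a weight module. For Lie algebras, Theorem B overlaps with the results cited above. For superalgebras I have not found it in this generality. Some of the cited results, such as those of [GKMOS] and [BCFK], allow modules that do not satisfy our hypothesis on $z(n)$.

Two ingredients have precedents. A positive Heisenberg mode is used to detect a nonzero vector in the height-one steps of [CF, Theorem 7.1] and [CaF]. Step 2 below is a version of the classical leading-term computation for the Shapovalov pairing; see [S] and [AL, Proposition 3.1]. The new idea is to let the Heisenberg mode act *only on the tensor factor $N$*. It then commutes with $\mathcal U^-$, and all heights can be treated at once.

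## 2. The proof

Write $M=M_{\mathcal P}(N)$ and $\mathcal G'=L\mathfrak g\oplus\mathbb CK$. The PBW filtration of $M$ is defined by $F_p=0$ for $p<0$ and $F_p=N+\mathcal U^-F_{p-1}$ for $p\geq0$. By the PBW theorem,

$$F_p/F_{p-1}=S^p(\mathcal U^-)\otimes N,$$

where $S$ denotes the supersymmetric algebra.

### Proof of Theorem B(a)

Let $v\in M$ be a nonzero singular vector. Since $v$ is a finite sum of tensors, there is $n>0$ such that the operator

$$Z=1\otimes z(n)\quad\text{on}\quad M=U(\mathcal U^-)\otimes N$$

kills $v$. This operator commutes with the action of $\mathcal U^-$ and preserves $N$.

**Step 1. Commutators with $Z$.** For $g\in\mathcal G'$ put $C_g=Zg-gZ\in\operatorname{End}M$. Define an even linear form $\chi$ on $\mathcal G'$ by

$$\chi(a(m))=nk\,\delta_{m,-n}\,(z|a),\qquad \chi(K)=0.$$

For $w\in N$ and homogeneous $g\in\mathcal G'$, $y\in\mathcal U^-$, we have

$$C_g\,w=\chi(g)\,w,\qquad\qquad C_g\,y=(-1)^{|g||y|}\,y\,C_g+C_{[g,y]}. \tag{1}$$

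In the first identity, both sides vanish if $g\in\mathcal U^\pm$ or $g=K$. If $g=a(m)$ with $a\in\mathfrak m$, then $[z,a]=0$, so $C_gw=[z(n),a(m)]w=\chi(g)w$.

The second identity is obtained by taking the commutator of $Z$ with both sides of $gy=(-1)^{|g||y|}yg+[g,y]$ and using $Zy=yZ$.

**Step 2. To leading order, the commutators are derivations.** Put $D_g=C_g-\chi(g)$. Let $\partial_g$ be the superderivation of $S(\mathcal U^-)$ with $\partial_g(y)=\chi([g,y])$ for $y\in\mathcal U^-$. We claim:

> $D_gF_p\subseteq F_{p-1}$, and the induced map $F_p/F_{p-1}\to F_{p-1}/F_{p-2}$ is $\partial_g\otimes1$.

We use induction on $p$, for all $g$ at once. The case $p=0$ is the first identity in (1). Since $\chi$ is even, the second identity gives

$$D_g(yu)=\chi([g,y])\,u+(-1)^{|g||y|}\,y\,D_gu+D_{[g,y]}u$$

for $y\in\mathcal U^-$ and $u\in F_{p-1}$. By induction, the last term lies in $F_{p-2}$. The first two terms lie in $F_{p-1}$, and modulo $F_{p-2}$ they are the Leibniz rule for $\partial_g\otimes1$. This proves the claim.

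**Step 3. All partial derivatives occur.** Let $\{y_i\}$ be a homogeneous basis of $\mathfrak u^-$. The $y_i(m)$ are free supercommuting generators of $S(\mathcal U^-)$. Since $\operatorname{ad}z$ is invertible on $\mathfrak u^+$, there are homogeneous $x_i\in\mathfrak u^+$ with

$$(z\,|\,[x_i,y_j])=([z,x_i]\,|\,y_j)=\delta_{ij}.$$

Take $g=x_i(-n-m)\in\mathcal U^+$. Then $\chi([g,y_j(l)])=nk\,\delta_{ij}\delta_{ml}$, that is,

$$\partial_g=nk\,\frac{\partial}{\partial y_i(m)}.$$

Also $\chi(g)=0$, so $D_gv=Zgv-gZv=0$.

Let $p$ be minimal with $v\in F_p$, and let $\bar v\ne0$ be the image of $v$ in $S^p(\mathcal U^-)\otimes N$. Since $nk\neq0$, Step 2 shows that every partial derivative of $\bar v$ vanishes. Euler's identity gives

$$p\,\bar v=\sum_{i,m}y_i(m)\,\frac{\partial\bar v}{\partial y_i(m)}=0 .$$

Hence $p=0$ and $v\in N$. ∎

### Proof of Theorem B(b)

Put $N'=W\cap N$. Then $M_{\mathcal P}(N')\subseteq W$, and $M/M_{\mathcal P}(N')=M_{\mathcal P}(N/N')$. The module $N/N'$ satisfies the same hypotheses as $N$. Passing to this quotient, we may assume $W\cap N=0$, and we must show $W=0$.

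Grade $\mathcal G$ by the eigenvalues of $\operatorname{ad}z$, and give $M$ the induced grading with $N$ in degree $0$. All degrees in $M$ are at most $0$, and $\mathcal U^+$ raises degrees. So if $0\ne v\in W$, there is a longest product $g_1\cdots g_q$ of elements of $\mathcal U^+$, possibly empty, with $g_1\cdots g_qv\neq0$. This vector is singular. By (a) it lies in $W\cap N=0$, a contradiction.

The bijection follows because $M_{\mathcal P}(N')\cap N=N'$ for every submodule $N'\subseteq N$. ∎

### Proof of Theorem A

The module $M_{\mathcal M}(\lambda)$ is spanned by vectors $a_1(m_1)\cdots a_q(m_q)1_\lambda$ with $a_i\in\mathfrak m$. For large $n$, the element $z(n)$ commutes with each factor $a_i(m_i)$ and kills $1_\lambda$. Thus $M_{\mathcal M}(\lambda)$ and all its subquotients satisfy the hypotheses of Theorem B, with $k=\lambda(K)$. Part (b) gives the result. ∎

## 3. Complements

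Nothing in this section is needed for Theorems A and B.

### 3.1. Verma type modules

In the setting of Theorem A, let $M_{\mathcal B}(\lambda)$ be the $\mathcal G$-module induced from $\mathbb C1_\lambda$ over the Borel subalgebra $\mathcal B=\mathcal H\oplus\mathcal M^+\oplus\mathcal U^+$.

**Corollary.** *For every $X\subsetneq\Sigma$, the module $M_{\mathcal B}(\lambda)$ is simple if and only if $\lambda(K)\neq0$ and $M_{\mathcal M}(\lambda)$ is simple.*

*Proof.* Induction in stages gives $M_{\mathcal B}(\lambda)=M_{\mathcal P}(M_{\mathcal M}(\lambda))$. If $\lambda(K)\ne0$, apply Theorem A. If $\lambda(K)=0$, then $z(-1)1_\lambda$ is a nonzero weight vector killed by $\mathcal M^+$, of weight different from $\lambda$. It generates a nonzero proper submodule of $M_{\mathcal M}(\lambda)$, which induces a nonzero proper submodule of $M_{\mathcal B}(\lambda)$. ∎

### 3.2. The superalgebras $\mathfrak{sl}(r|r)$ and $\mathfrak{psl}(r|r)$

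These are considered separately in [CF, §6.2]. The form is the supertrace form, and the decomposition $\mathfrak u^-\oplus\mathfrak m\oplus\mathfrak u^+$ is inherited from $\mathfrak{gl}(r|r)$. The element $z$ need not belong to $\mathfrak g$. The proof still works if we use a difference of two commutators.

**Proposition.** *Let $\mathfrak g=\mathfrak{sl}(r|r)$ or $\mathfrak{psl}(r|r)$ with $r\ge2$. Suppose that $K$ acts on $N$ by $k\ne0$, and that each vector of $N$ is killed by $\mathfrak h\otimes t^n$ for all large $n$. Then conclusions (a) and (b) of Theorem B hold. In particular, Theorem A holds for $\mathfrak g$.*

*Proof.* Take the matrix units in $\mathfrak u^-$ as the basis $\{y_i\}$. The dual basis $\{x_i\}$ of $\mathfrak u^+$, defined by $(x_i|y_j)=\delta_{ij}$, consists of matrix units up to sign. Fix $i$ and write $x_i=\pm E_{\mu\nu}$. Choose an index $\rho\notin\{\mu,\nu\}$ and a sign such that $h=E_{\mu\mu}\pm E_{\rho\rho}$ has supertrace zero. Then $[h,x_i]=x_i$.

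Let $v$ be singular. Put $Z_s=1\otimes h(s)$ and choose $n$ with $Z_nv=Z_{n+1}v=0$. Set $C_K=0$, $\chi(K)=0$, and

$$C_{a(m)}=[Z_{n+1},a(m-n-1)]-[Z_n,a(m-n)],\qquad \chi(a(m))=k\,\delta_{m,0}\,(h|a).$$

We check (1). For $a\in\mathfrak u^\pm$, both sides of the first identity vanish. For $a\in\mathfrak m$, it follows by subtracting the cases $s=n+1$ and $s=n$ of

$$[Z_s,a(m-s)]\,w=[h,a](m)\,w+sk\,\delta_{m,0}\,(h|a)\,w .$$

The second identity holds as before, because $Z_s$ commutes with $\mathcal U^-$ and with $K$.

Step 2 used only (1) and the evenness of $\chi$, so it applies. For $g=x_i(-m)$ we have $D_gv=0$ and $\partial_g=k\,\partial/\partial y_i(m)$. Since $i$ and $m$ are arbitrary, Euler's identity gives $v\in N$. The proof of (b) is unchanged.

Finally, the $t$-degrees in $M_{\mathcal M}(\lambda)$ are bounded above, so its subquotients satisfy the hypothesis on $\mathfrak h\otimes t^n$. ∎

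### 3.3. Isotropic roots

The proof uses the nondegeneracy of $(z|[x,y])$ on $\mathfrak u^+\times\mathfrak u^-$. It never needs $(z|z)\ne0$, which is why isotropic roots require no separate treatment.

This also matters under the hypothesis of [CF, Theorem 6.9]. In $\mathfrak{sl}(3|2)$ with its standard base, take $z=\operatorname{diag}(0,-1,-1\,|-1,-1)$. Then $X$ is connected and has three elements. The span $\mathfrak h_X$ of its coroots satisfies $\mathfrak h_X^\perp=\mathbb Cz\subset\mathfrak h_X$, so the orthogonal splitting used in [CF, §6.1] is unavailable. Section 2 covers this case without change.

Isotropic roots do show that the hypothesis on $z(n)$ in Theorem B cannot simply be dropped. Let $X=\emptyset$, and let $\alpha$ be an isotropic simple root. Choose nonzero $e\in\mathfrak g_\alpha$ and $f\in\mathfrak g_{-\alpha}$, and put $h_\alpha=[e,f]$. Since $(h_\alpha|h_\alpha)=0$, the subalgebra

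$$L(\mathbb Ch_\alpha)+\mathfrak h+\mathbb Cd+\mathbb CK$$

has a one-dimensional module on which $K$ acts by $1$ and the other summands act by $0$. Induce it to $\mathcal M$ and take a simple quotient $N$, with canonical generator $w$.

We have $e(m)f(0)w=h_\alpha(m)w=0$ for all $m$. For every other positive root vector $x$, we have $[x,f]\in\mathfrak u^+$ and $(x|f)=0$. Hence $f(0)w$ is a singular vector of negative degree. The submodule it generates lies in negative degrees, so $M_{\mathcal P}(N)$ is not simple.

For $\mathfrak g=\mathfrak{sl}(1|1)$, the same construction gives a one-dimensional quotient $N$ of a Verma module. So the condition $r\ge2$ in §3.2 cannot be dropped either.
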